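\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{ramsey}{Ramsey's theorem}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\U}{\mathcal{U}_S}
\newcommand{\UU}{\mathcal{U}^{c<}_S}
\newcommand{\B}{\mathcal{B}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\cLO}{\mathrm{cLO}}
\newcommand{\lex}{\prec_{\mathrm{lex}}}

\title[Ramsey degrees of finite ultrametric spaces]{Ramsey degrees of finite ultrametric spaces from one application of Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nguyen Van Th\'e's formula for the Ramsey degree of a finite ultrametric space, and of the Ramsey and ordering properties that go with it. The proof numbers the balls of the space and applies the classical finite Ramsey theorem once.
\end{abstract}

\maketitle

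\section{Introduction}

This note gives a simpler proof of the main theorem of \cite{NVT1}. In that paper, prompted by a problem of Kechris, Pestov and Todorcevic \cite{KPT}, Nguyen Van Th\'e determined the Ramsey degrees of all finite ultrametric spaces.

A metric space is \emph{ultrametric} if it satisfies $d(x,z)\leqslant\max(d(x,y),d(y,z))$. All our spaces are nonempty, and an integer $N$ is identified with $\{0,\dots,N-1\}$. For a set $S$ of positive reals, $\U$ is the class of finite ultrametric spaces whose nonzero distances belong to $S$. We write $\binom{\m Z}{\m X}$ for the set of isometric copies of $\m X$ in $\m Z$. The relation
\[
\m Z\longrightarrow(\m Y)^{\m X}_{k,l}
\]
means that for every coloring $\chi:\binom{\m Z}{\m X}\to k$, there is a copy of $\m Y$ in $\m Z$ inside which the copies of $\m X$ receive at most $l$ colors. The \emph{Ramsey degree} of $\m X$ in $\U$ is the least $l\geqslant1$, if there is one, such that for all $\m Y\in\U$ and $k\geqslant1$ this relation holds for some $\m Z\in\U$.

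A linear ordering of $\m X$ is \emph{convex} if every ball is an interval. Let $\cLO(\m X)$ be the set of these orderings, and let $\iso(\m X)$ be the isometry group of $\m X$. The main theorem is the following.

\begin{thm}[\cite{NVT1}]\label{thm:degree}
For every $S\subset\,]0,+\infty[$ and every $\m X\in\U$, the Ramsey degree of $\m X$ in $\U$ exists and equals $|\cLO(\m X)|/|\iso(\m X)|$.
\end{thm}

Two companion results concern the class $\UU$ of pairs $(\m X,\prec)$ with $\m X\in\U$ and ${\prec}\in\cLO(\m X)$. For such pairs, embeddings and copies must respect both the distance and the ordering.

\begin{thm}[Ramsey property, \cite{NVT1}]\label{thm:ramsey}
For all $(\m X,\prec),(\m Y,\prec')\in\UU$ and $k\geqslant1$, there is a member of $\UU$ in which every $k$-coloring of the copies of $(\m X,\prec)$ is constant inside some copy of $(\m Y,\prec')$.
\end{thm}

\begin{thm}[Ordering property, \cite{NVT1}]\label{thm:ordering}
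For every $\m X\in\U$ there is $\m Y\in\U$ such that $(\m X,\prec)$ embeds into $(\m Y,\prec')$ for all ${\prec}\in\cLO(\m X)$ and ${\prec'}\in\cLO(\m Y)$.
\end{thm}

In \cite{NVT1}, and again in \cite{NVT3}, Theorem \ref{thm:ramsey} is translated into a partition theorem for trees, which is proved with ultrafilter trees, two inductions and a compactness argument. The upper bound in Theorem \ref{thm:degree} then comes from iterating Theorem \ref{thm:ramsey}. As \cite{NVT1} reports, Fouch\'e \cite{F} had obtained the same theorem on trees by induction on the height. Ma\v{s}ulovi\'c \cite{M1} later gave a short deduction of Theorem \ref{thm:ramsey} from the Ramsey theorem for posets with a linear extension, which he derives from the Graham--Rothschild theorem. Theorem \ref{thm:ramsey} is also a special case of a theorem on generalized metric spaces that rests on the partite construction \cite{HKN}. For recent work with that method on metric spaces and on trees, see \cite{HKNS} and \cite{L}.

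The proof below has no induction, iteration or compactness argument, and it uses no structural or product Ramsey theorem. Its only outside ingredient is the following result of \cite{R}, which is the case $|S|=1$ of Theorem \ref{thm:degree}.

\begin{ramsey}
For all positive integers $m,n,r$ there is $N$ such that, whenever the $m$-element subsets of $N$ are colored with $r$ colors, some $n$-element set $H\subset N$ has all its $m$-element subsets of the same color. We write $N\longrightarrow(n)^m_r$.
\end{ramsey}

The closest earlier argument is in Nguyen Van Th\'e's paper on big Ramsey degrees \cite[Section 2]{NVT2}. It codes finite subtrees by sets of integers and applies the infinite Ramsey theorem, an idea attributed there to Galvin, Hajnal, and Haddad and Sabbagh. The resulting bound counts linear extensions of a tree. For $|\m X|\geqslant2$ it grows with the number of available distances, so it does not give Theorem \ref{thm:degree}. We use the same kind of coding and add one observation: the balls of a \emph{finite} space can be numbered radius by radius, from left to right, and every subspace inherits a numbering of this form. This leaves just one pattern for each convex ordering, up to isomorphism.

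The linearly ordered set of balls also appears in \cite{M1}, where it carries the structure of a poset as well. In the language of that paper, our Lemma \ref{lem:copies} gives a pre-adjunction with plain finite chains, so the poset structure can be dropped. For the lower bound we keep the witness and the coloring of \cite{NVT1}, and only shorten the verification. The theorems themselves are not new, and we do not revisit their application to universal minimal flows in \cite{NVT1}.

\section{Balls and finite convexly ordered ultrametric spaces}

This section turns sets of integers into copies of a given space. If $S$ is empty, all members of $\U$ are singletons and the three theorems are trivial, so we assume $S\neq\emptyset$. Fix a finite nonempty $D\subset S$. The spaces in this section are finite and ultrametric, with nonzero distances in $D$.

For distinct functions $u,v\in N^D$, put
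\[
d(u,v)=\max\{s\in D: u(s)\neq v(s)\},
\]
and let $u\lex v$ if $u(s)<v(s)$ at $s=d(u,v)$. This makes $N^D$ a member of $\U$. A ball is obtained by prescribing all coordinates above some threshold, so the lexicographic ordering $\lex$ is convex. Note also that a convex ordering of any space restricts to a convex ordering of each subspace.

In a space $\m X$, the relation $d(x,y)<s$ is an equivalence relation for each $s\in D$. Let $[x]_s$ be the class of $x$, that is, the open ball of radius $s$ around $x$. We regard the radius as part of the ball, so that
\[
[x]_s=[y]_t\quad\text{iff}\quad s=t\ \text{ and }\ d(x,y)<s .
\]
Let $\B(\m X)=\{[x]_s: x\in\m X,\ s\in D\}$. A numbering $\lambda:\B(\m X)\to N$ assigns to each point the list of the numbers of its balls:
\[
\lambda^*:\m X\to N^D,\qquad \lambda^*(x)(s)=\lambda([x]_s).
\]

\begin{lemma}\label{lem:embed}
If $\lambda$ is injective, then $\lambda^*$ is an isometric embedding. In particular, $\m X$ has a convex ordering.
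\end{lemma}

\begin{proof}
The functions $\lambda^*(x)$ and $\lambda^*(y)$ differ at $s$ exactly when $s\leqslant d(x,y)$, so their distance is $d(x,y)$. To get a convex ordering, take any injective numbering and pull back $\lex$.
\end{proof}

Now let $\prec$ be a convex ordering of $\m X$. The balls of a given radius are disjoint intervals, so $\prec$ orders them from left to right. Order $\B(\m X)$ linearly, first by decreasing radius and then from left to right. For $M\subset N$ of size $|\B(\m X)|$, define
\[
\m X^{\prec}_M=\lambda^*(\m X),\quad\text{where $\lambda:\B(\m X)\to M$ is the increasing bijection.}
\]

For example, let $D=\{2,1\}$ and $\m X=\{x,y,z\}$, with $d(x,y)=1$ and $d(x,z)=d(y,z)=2$. If $x\prec y\prec z$, the five balls come in the order $\{x,y\},\{z\}$ (radius $2$), then $\{x\},\{y\},\{z\}$ (radius $1$). Writing $u$ as $(u(2),u(1))$, we get for $M=\{a_1<\dots<a_5\}$
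\[
\m X^\prec_M=\{(a_1,a_3),\ (a_1,a_4),\ (a_2,a_5)\}.
\]

\begin{lemma}\label{lem:copies}
Let $(\m X,\prec)$ and $(\m Y,\prec')$ be convexly ordered, and let $H\subset N$ have size $|\B(\m Y)|$. Order the subsets of $N^D$ by $\lex$.
\begin{enumerate}
\item[(i)] $\m Y^{\prec'}_H$ is a copy of $(\m Y,\prec')$.
\item[(ii)] Every copy of $(\m X,\prec)$ in $\m Y^{\prec'}_H$ equals $\m X^\prec_M$ for some $M\subset H$ of size $|\B(\m X)|$.
\item[(iii)] If $(\m X,\prec)$ and $(\m Y,\prec')$ are isomorphic, then $\m X^\prec_H=\m Y^{\prec'}_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda:\B(\m Y)\to H$ be the increasing bijection.

(i) By Lemma \ref{lem:embed}, $\lambda^*$ is isometric. If $x\prec' y$ and $s=d(x,y)$, then $[x]_s$ is strictly to the left of $[y]_s$. Thus $\lambda^*(x)(s)<\lambda^*(y)(s)$, which means $\lambda^*(x)\lex\lambda^*(y)$.

(ii) By (i), the copy is the range of $\lambda^*\circ e$ for an embedding $e:(\m X,\prec)\to(\m Y,\prec')$. Define $\bar e:\B(\m X)\to\B(\m Y)$ by $\bar e([x]_s)=[e(x)]_s$. This map is well defined and injective because $e$ is isometric. It is increasing because it keeps radii and $e$ is increasing. So $\lambda\circ\bar e$ is the increasing bijection from $\B(\m X)$ onto some $M\subset H$. Moreover
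\begin{equation}\label{eq:key}
\lambda^*\circ e=(\lambda\circ\bar e)^*,
\end{equation}
since both sides send $x$ to the function $s\mapsto\lambda([e(x)]_s)$. Hence the copy is $\m X^\prec_M$.

(iii) In the proof of (ii), take $e$ onto. Then $\bar e$ is onto, so $M=H$.
\end{proof}

\section{Ramsey degrees of finite ultrametric spaces}

We now prove Theorems \ref{thm:degree} and \ref{thm:ordering}. Fix $\m X\in\U$. An \emph{order type} of $\m X$ is an isomorphism class of pairs $(\m X,\prec)$ with $\prec$ convex. The order types correspond to the orbits of $\iso(\m X)$ on $\cLO(\m X)$. This action is free, because a finite linear ordering has no nontrivial automorphism. The number of order types is therefore
\[
\tau=|\cLO(\m X)|/|\iso(\m X)| .
\]

\subsection{One application of Ramsey's theorem -- The upper bound}

\begin{proof}[Proof that the degree exists and is at most $\tau$]
Let $\m Y\in\U$ and $k\geqslant1$. We may assume that $\m X$ embeds into $\m Y$, since otherwise $\m Z=\m Y$ works. Choose $D$ containing the nonzero distances of $\m Y$. Put $m=|\B(\m X)|$ and $n=|\B(\m Y)|$, so that $m\leqslant n$, and take $N\longrightarrow(n)^m_{2^k}$. We show that
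\[
N^D\longrightarrow(\m Y)^{\m X}_{k,\tau}.
\]

Given $\chi:\binom{N^D}{\m X}\to k$, color each $m$-element set $M\subset N$ by the subset
\[
\Lambda(M)=\{\chi(\m X^\prec_M):{\prec}\in\cLO(\m X)\}
\]
of $k$. By Lemma \ref{lem:copies}(iii), $|\Lambda(M)|\leqslant\tau$. By the choice of $N$, there is an $n$-element set $H\subset N$ on whose $m$-element subsets $\Lambda$ has a constant value $C$.

Take any convex ordering $\prec'$ of $\m Y$, and consider the copy $\m Y^{\prec'}_H$ of $\m Y$. An isometric copy of $\m X$ inside it is convexly ordered by $\lex$, so it is a copy of $(\m X,\prec)$ for some ${\prec}\in\cLO(\m X)$. By Lemma \ref{lem:copies}(ii), it equals $\m X^\prec_M$ for some $M\subset H$. Its color therefore lies in $C$, and $|C|\leqslant\tau$.
\end{proof}

\subsection{Ordering property -- The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:ordering}]
Choose $D$ containing the nonzero distances of $\m X$. Put $m=|\B(\m X)|$ and $\m Y=m^D$. By Lemma \ref{lem:copies}(i), applied to $\m X$ with $H=N=m$, the ordered space $(\m Y,\lex)$ contains a copy of $(\m X,\prec)$ for every convex $\prec$.

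It remains to see that for every convex ordering $\prec'$ of $\m Y$, the increasing bijection $f:(\m Y,\lex)\to(\m Y,\prec')$ is an isometry. Fix $s\in D$. The open balls of radius $s$ partition $\m Y$, and they all have the same size $p=m^{|\{t\in D\,:\,t<s\}|}$. In any convex ordering they must therefore be the first $p$ points, the next $p$ points, and so on. Hence $d(u,v)<s$ if and only if $d(f(u),f(v))<s$. Since this holds for all $s\in D$, the map $f$ is an isometry.
\end{proof}

\begin{proof}[Proof that the degree is at least $\tau$]
Take $\m Y$ from Theorem \ref{thm:ordering}, and let $\m Z\in\U$ be arbitrary. By Lemma \ref{lem:embed}, with $D$ large enough for $\m Z$, we can order $\m Z$ convexly. Color each copy of $\m X$ in $\m Z$ by the order type it inherits. Every copy of $\m Y$ in $\m Z$ inherits a convex ordering, so all $\tau$ colors occur in it. Thus $\m Z\longrightarrow(\m Y)^{\m X}_{\tau,l}$ fails for every $l<\tau$.
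\end{proof}

This completes the proof of Theorem \ref{thm:degree}.

\section{Ramsey property for convexly ordered ultrametric spaces}

Theorem \ref{thm:ramsey} was not needed above. It follows from the same argument with a single ordering.

\begin{proof}[Proof of Theorem \ref{thm:ramsey}]
Choose $D$ containing the nonzero distances of $\m X$ and $\m Y$. Put $m=|\B(\m X)|$ and $n=|\B(\m Y)|$, and take $N\longrightarrow(n)^m_k$. Given a $k$-coloring $\chi$ of the copies of $(\m X,\prec)$ in $(N^D,\lex)$, choose an $n$-element set $H\subset N$ on whose $m$-element subsets $M\mapsto\chi(\m X^\prec_M)$ is constant. By Lemma \ref{lem:copies}, $\m Y^{\prec'}_H$ is a copy of $(\m Y,\prec')$ inside which $\chi$ is constant.
\end{proof}

\section{Further remarks}

The witnesses obtained here are explicit. If the nonzero distances of $\m X$ and $\m Y$ lie in a set $D$ of size $h$, then $m\leqslant h|\m X|$ and $n\leqslant h|\m Y|$. The witness has $N^h$ points, where $N$ is a single classical Ramsey number with these parameters. We have not tried to optimize this size.

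Other partition theorems for sets of integers transfer in the same way. The finite Erd\H{o}s--Rado theorem \cite{ER} says that, given $m\leqslant n$, the following holds for large $N$. For every coloring of the increasing maps $m\to N$, with any number of colors, there are an $n$-element set $H\subset N$ and a set $P\subset m$ such that two increasing maps into $H$ have the same color if and only if they agree on $P$.

Suppose that $(\m X,\prec)$ embeds into $(\m Y,\prec')$, take $D,m,n$ as in Section 4, and take $N$ as in the Erd\H{o}s--Rado theorem. Let $\chi$ be any coloring of the embeddings of $(\m X,\prec)$ into $(N^D,\lex)$. Identify the chain $\B(\m X)$ with $m$, apply the theorem to $\mu\mapsto\chi(\mu^*)$, and let $\lambda:\B(\m Y)\to H$ be the increasing bijection. By \eqref{eq:key}, any two embeddings $e,e':(\m X,\prec)\to(\m Y,\prec')$ satisfy
\[
\chi(\lambda^*\circ e)=\chi(\lambda^*\circ e')\quad\text{iff}\quad d(e(x),e'(x))<s\ \text{ for all }[x]_s\in P .
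\]
This is a canonical form of Theorem \ref{thm:ramsey}. Ma\v{s}ulovi\'c \cite{M2} raised the question of such a theorem, with the condition on the right replaced by agreement of $e$ and $e'$ on a set of points. Points do not suffice when $S$ contains two distances $s<t$. Indeed, color the points of any ultrametric space by their open balls of radius $t$. On a triangle with sides $s,t,t$, this coloring is neither constant nor injective.

\end{document}
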